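\documentclass{amsproc}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\esf}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\G}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\looparrowright}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1:} \emph{#2}\par\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Constant mean curvature spheres: a short proof]
{A short proof of the classification of constant mean curvature spheres in homogeneous three-spheres}
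\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meeks, Mira, P\'erez and Ros proved that a homogeneous three-sphere contains, for every $H\in\R$, exactly one immersed sphere of constant mean curvature $H$ up to congruence, and they described its geometry. We give a short proof of their full theorem. The main point is an explicit area bound for index-one spheres, independent of $H$.
\end{abstract}
\maketitle

\section{Introduction.}

A basic question about a homogeneous three-manifold is which of its immersed spheres have constant mean curvature. When the space has a circle of rotations, two well-known theorems give the answer \cite{Hopf,AR1,AR2}:

\begin{theorem}[Hopf]
In a simply connected three-dimensional space form, the only immersed spheres with constant mean curvature are the round ones.
\end{theorem}

\begin{theorem}[Abresch--Rosenberg]
If the isometry group of a simply connected homogeneous three-manifold has dimension four, then all its immersed spheres with constant mean curvature are surfaces of revolution.
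\end{theorem}

A generic homogeneous metric on $\esf^3$ has finite isotropy groups, so there are no rotational candidates, and even existence is a problem. This case was solved by Meeks, Mira, P\'erez and Ros \cite{MMPR}. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[Meeks--Mira--P\'erez--Ros]\label{main}
The following statements hold in every compact, simply connected homogeneous three-manifold $X$.
\begin{enumerate}[(1)]
\item Each $H\in\R$ is the mean curvature of an oriented immersed sphere $S_H$ in $X$.
\item Every immersed sphere in $X$ of constant mean curvature $H$ is congruent to $S_H$.
\item $S_H$ has a well-defined \emph{center of symmetry}, a point of $X$ whose whole isotropy group preserves $S_H$.
\item $S_H$ is Alexandrov embedded: its immersion extends to an isometric immersion into $X$ of a Riemannian three-ball with mean convex boundary $S_H$.
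\item The Jacobi operator of $S_H$ has index one and nullity three.
\end{enumerate}
Furthermore, given $e\in X$, the set $\cM_X$ of oriented immersed constant mean curvature spheres with center of symmetry $e$ is an analytic family $\{S(H)\mid H\in\R\}$, where $S(H)$ has mean curvature $H$.
\end{theorem}

As in \cite{MMPR}, \emph{mean convex} means that the mean curvature for the inward normal is non-negative. \emph{Analytic} means that, for $H$ near any $H_0$, the sphere $S(H)$ is the normal graph over $S(H_0)$ of a function that depends analytically on $H$ in $C^{2,\alpha}$.

To our knowledge, the proof in \cite{MMPR} is the only complete one. The classification in arbitrary homogeneous three-manifolds \cite{MMPR2} quotes it, and the theorem of G\'alvez and Mira \cite{GM} gives another proof of uniqueness once suitable spheres are known to exist. The proof in \cite{MMPR} follows a strategy that Daniel and Mira \cite{DM} introduced in $\mathrm{Sol}_3$: use nodal sets to show that an index-one sphere has a bijective Gauss map, deduce that it is unique, and produce such spheres by a continuity method. We keep this strategy.

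The main difficulty is to bound the area. In \cite{MMPR} this is done by contradiction. Two successive limits of spheres of diverging area give a complete stable surface. A Weierstrass type representation shows that this surface is invariant under a Killing flow, and it is then excluded by means of its area growth and a Liouville theorem. We replace this argument by one choice of test functions. If $X=(\esf^3,g)$ with $g$ left invariant, and $m g_0\le g\le M g_0$ for the round metric $g_0$, we obtain
\begin{equation}\label{eq:intro}
\mathrm{Area}_{g_0}(\Sigma)\le 4\pi\,(M/m)^{3/2}
\end{equation}
for every index-one constant mean curvature sphere $\Sigma$ in $X$.

It is classical to test the index-one condition with the conformal maps $\Phi\colon\Sigma\to\esf^2$ of Hersch \cite{Her}. This gives $(6H^2+R)\,\mathrm{Area}_g(\Sigma)\le 24\pi$, where $R$ is the scalar curvature of $X$ (compare \cite[Section~4.1]{AM}). But $R$ can be negative, and then the inequality says nothing for small $H$. Our new observation is that one should test with $\rho\,\Phi$, where $\rho$ is the length of the vector formed by the three Jacobi functions that come from left translations. The ambient curvature then drops out of the inequality.

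The rest of the proof runs as follows. For the round metric, an index-one sphere has positive Gauss curvature, and this bounds its second fundamental form by linear algebra, with no rescaling argument. For uniqueness we write out the argument of \cite{GM}, which is short in the analytic case. For existence we start from an equator and deform both the metric and $H$, among spheres that are invariant under the isotropy group of $X$. No non-zero Jacobi function is invariant, so the implicit function theorem applies directly, and the center of symmetry is part of the construction. The minimal sphere stays embedded along the deformation because it can have no self-tangencies. Alexandrov embeddedness then propagates to $H>0$.

Thus, besides the representation formula and the limit surfaces, we avoid four outside results used in \cite{MMPR}: the description of small isoperimetric regions, the existence of an embedded minimal sphere, the one-sided regular neighborhood theorem, and the theorem of Meeks and Yau on group actions on the ball. Apart from standard Lie theory and elliptic theory, we use only the three classical facts stated in Section~\ref{sec:facts}.

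\section{Background material.}

\subsection{Homogeneous three-spheres.}
Let $\Hq=\R\oplus\R^3$ be the quaternions, with Euclidean product $\langle\,,\rangle$. Let $\esf^3\cong\mathrm{SU}(2)$ be the group of unit quaternions, $g_0$ its round metric, and $\esf^2$ the unit sphere of $\R^3=T_1\esf^3$. A compact, simply connected homogeneous three-manifold $X$ is isometric to $(\esf^3,g)$ for some left invariant metric $g$; see \cite[Chapter~2]{MP}. We make this identification so that $e=1$. If $X$ has constant curvature, we take $g$ to be a multiple of $g_0$. We denote by $m,M$ positive numbers such that
\begin{equation}\label{eq:mM}
m\,g_0\le g\le M\,g_0 .
\end{equation}

The automorphisms of $\esf^3$ are the maps $x\mapsto axa^{-1}$. They form the group $\mathrm{SO}(3)$, which acts linearly on $\Hq$ by fixing $\R$ and rotating $\R^3$. Let
\[
\G=\{\gamma\in\mathrm{SO}(3)\mid \gamma^*g=g\}.
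\]
The next lemma is well known (see \cite[Propositions~2.21 and 2.24]{MP}).

\begin{lemma}\label{lem:iso}
The fixed point set of $\G$ in $\Hq$ is $\R$. If $X$ does not have constant curvature, then $\G$ is the group of all isometries of $X$ that fix $e$.
\end{lemma}

\begin{proof}
Diagonalize $g_e$ in a $g_0$-orthonormal basis of $\R^3$. The half-turns about the three axes belong to $\G$, which proves the first assertion.

If the curvature is not constant, the isotropy algebra is a proper subalgebra of $\mathfrak{so}(3)$. So the isometry group is compact of dimension at most four. Its derived algebra is semisimple and contains the algebra of the left translations, hence equals it. The left translations $l_a$ therefore form a normal subgroup. If an isometry $\psi$ fixes $e$, this gives $\psi\circ l_a\circ\psi^{-1}=l_{\psi(a)}$, so $\psi$ is an automorphism.
\end{proof}

\subsection{Spheres of constant mean curvature.}\label{sec:facts}
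An immersed surface $f\colon\Sigma\la X$ is oriented by a $g$-unit normal $N$, and we identify $T_p\Sigma$ with its image under $df$. The second fundamental form is $\sigma(v,w)=g(\nabla_vw,N)$, and its trace is twice the mean curvature. An \emph{$H$-sphere} is an oriented immersed sphere of constant mean curvature $H$. Since $g$ is real analytic, so is every $H$-sphere \cite{Mor}.

The Jacobi operator $\cL=\Delta+|\sigma|^2+\mathrm{Ric}(N)$ is twice the linearization of the mean curvature under normal variations. The eigenvalues $\lambda_1<\lambda_2\le\lambda_3\le\cdots$ of $-\cL$ depend continuously on the immersion and on the metric, and $\lambda_1$ has a positive eigenfunction. The \emph{index} is the number of negative eigenvalues, and the \emph{nullity} is $\dim\ker\cL$.

\begin{fact}[Cheng \cite{Cheng}]\label{f:cheng}
Let $u\not\equiv0$ be an eigenfunction for the second eigenvalue of an operator $-(\Delta+q)$, with $q$ smooth, on a Riemannian two-sphere. Then $u$ and $du$ have no common zero.
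\end{fact}

We recall the reason. By Courant's theorem, $\{u>0\}$ and $\{u<0\}$ are connected. Around a common zero $p$ there are at least four sectors on which $u$ has alternating signs \cite[Theorem~2.5]{Cheng}. A Jordan curve in $\{u>0\}\cup\{p\}$ through two positive sectors would separate two negative ones.

\begin{fact}[Hersch \cite{Her}]\label{f:hersch}
Let $w$ be a positive continuous function on a Riemannian two-sphere $\Sigma$. Then some conformal diffeomorphism $\Phi\colon\Sigma\to\esf^2$ satisfies $\int_\Sigma w\,\Phi\,dA=0$. By conformality, $\int_\Sigma|\nabla\Phi|^2\,dA=8\pi$.
\end{fact}

\begin{fact}[Compactness]\label{f:comp}
Let $f_k$ be $H_k$-spheres for metrics $g_k$ on $\esf^3$, where $H_k\to H$ and $g_k\to g$ smoothly. Suppose that their areas and second fundamental forms for $g_0$ are uniformly bounded. Then, after reparameterization, a subsequence converges smoothly to an $H$-sphere for $g$.
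\end{fact}

This is the compactness theorem for immersions of Langer \cite{Lan} and Breuning \cite[Theorems~1.1 and 1.3]{Bre}, applied in $\R^4$. The higher derivative bounds needed for smooth convergence follow from Schauder estimates, since the surfaces are locally graphs of uniform size and bounded $C^2$ norm that solve the mean curvature equation.

\section{The two Gauss maps of a surface.}

We measure an oriented surface $f\colon\Sigma\la X$ with both metrics. The symbols $N,\sigma,\nabla,\Delta,dA$ refer to $g$. For $g_0$, let $n$ be the unit normal on the same side as $N$, let $W=-dn$ be the shape operator, $K=1+\det W$ the Gauss curvature and $dA_0$ the area element. The norm $|W|$ is taken with $g_0$.

\begin{definition}
The \emph{left} and \emph{right Gauss maps} of $f$ are
\[
G=f^{-1}n\colon\Sigma\to\esf^2,\qquad \nu=nf^{-1}\colon\Sigma\to\esf^2,
\]
where products and inverses are those of $\Hq$.
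\end{definition}

Neither map depends on $g$, and $G$ is unchanged when $f$ is left translated. The following computation is classical. It appears, for instance, in the work of G\'alvez, Lian and Zhang on the Minkowski problem \cite[Lemma~2.1]{GLZ}, where $\nu$ is also used to express the variations that come from left translations.

\begin{lemma}\label{lem:gauss}
Each of $dG_p$ and $d\nu_p$ is invertible if and only if $K(p)\ne0$. Moreover,
\begin{equation}\label{eq:energy}
|\nabla\nu|^2\,dA\ge\sqrt{m/M}\;(2+|W|^2)\,dA_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Jv=n\times v$ be the $g_0$-rotation of $T_p\Sigma$ by a right angle. The product of two orthogonal imaginary quaternions is their cross product, so
\begin{align*}
dG(v)&=-(f^{-1}v)(f^{-1}n)-f^{-1}Wv=f^{-1}(Jv-Wv),\\
d\nu(v)&=-(nf^{-1})(vf^{-1})-(Wv)f^{-1}=-(Jv+Wv)f^{-1}.
\end{align*}
Since $W$ is symmetric, $\det(J\pm W)=1+\det W=K$ and $|J+W|^2=2+|W|^2$. The first identity proves the first assertion. Now take a $g_0$-orthonormal basis $v_1,v_2$ of $T_p\Sigma$ in which $g$ is diagonal, with entries $a,b\in[m,M]$. Then
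\[
|\nabla\nu|^2\,dA=\Bigl(\sqrt{b/a}\;|d\nu(v_1)|^2+\sqrt{a/b}\;|d\nu(v_2)|^2\Bigr)\,dA_0,
\]
and the second identity gives \eqref{eq:energy}.
\end{proof}

Define $\rho=g(n,N)>0$. The linear forms $g(\cdot,N)$ and $\rho\langle\cdot,n\rangle$ vanish on $T_p\Sigma$ and agree on $n$, so they are equal. From $\rho^2\le g(n,n)$ and $1=\rho\langle N,n\rangle\le\rho/\sqrt m$ we get
\begin{equation}\label{eq:rho}
m\le\rho^2\le M .
\end{equation}
For $\xi\in\R^3$, the vector field $x\mapsto\xi x$ generates left translations, so it is a Killing field of $X$. Its normal component along $f$ is
\begin{equation}\label{eq:u}
u_\xi=g(\xi f,N)=\rho\,\langle\xi,\nu\rangle .
\end{equation}
If $f$ is an $H$-sphere, then $\cL u_\xi=0$ for all $\xi$, that is,
\begin{equation}\label{eq:jac}
\cL(\rho\nu)=0 .
\end{equation}
In this case $\xi\mapsto u_\xi$ is injective, since for $\xi\neq0$ the field $\xi f$ has no zeros and cannot be everywhere tangent to a sphere. So every $H$-sphere has nullity at least three.

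\section{Index-one spheres.}

\begin{theorem}\label{thm:index}
Let $f\colon\Sigma\la X$ be an $H$-sphere of index one. Then:
\begin{enumerate}[(1)]
\item $\ker\cL=\{u_\xi\mid\xi\in\R^3\}$, the curvature $K$ is positive, and $G$ is a diffeomorphism.
\item $\displaystyle\int_\Sigma(2+|W|^2)\,dA_0\le8\pi\,(M/m)^{3/2}$. In particular, \eqref{eq:intro} holds.
\item $|W|\le C(1+|H|)$, where $C$ depends only on $m$ and $M$.
\item Every $H$-sphere in $X$ is a left translate of $f$, up to reparameterization.
\end{enumerate}
\end{theorem}

\begin{proof}
Each item is proved in one step.

\step{1}{The kernel and the Gauss map.}
Zero is an eigenvalue and the index is one, so $\lambda_2=0$. By Fact~\ref{f:cheng}, for each $p\in\Sigma$ the linear map $u\mapsto(u(p),du_p)$ is injective on $\ker\cL$. Hence $\dim\ker\cL\le3$, and the functions $u_\xi$ fill the kernel.

If $d\nu_p$ were singular, there would be a vector $\xi\ne0$ orthogonal to $\nu(p)$ and to the image of $d\nu_p$. By \eqref{eq:u}, $u_\xi$ and $du_\xi$ would both vanish at $p$, which is impossible. By Lemma~\ref{lem:gauss}, $K$ has no zeros, and $K>0$ by the Gauss--Bonnet formula. The same lemma shows that $G$ is a local diffeomorphism. It is therefore a covering of $\esf^2$, and so a diffeomorphism.

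\step{2}{The area estimate.}
Every smooth map $\Theta\colon\Sigma\to\esf^2$ satisfies $\langle d\Theta,\Theta\rangle=0$ and $\langle\Delta\Theta,\Theta\rangle=-|\nabla\Theta|^2$. Hence
\begin{equation}\label{eq:theta}
\langle\cL(\rho\Theta),\rho\Theta\rangle=\rho\,\cL\rho-\rho^2|\nabla\Theta|^2 .
\end{equation}
For $\Theta=\nu$ the left side vanishes by \eqref{eq:jac}, so $\rho\,\cL\rho=\rho^2|\nabla\nu|^2$.

Let $\phi_1>0$ be a first eigenfunction, and take $\Phi$ from Fact~\ref{f:hersch} with $w=\rho\phi_1$. The three components of $\rho\Phi$ are $L^2$-orthogonal to $\phi_1$. As $\lambda_2=0$, equation \eqref{eq:theta} for $\Theta=\Phi$ gives
\[
0\le-\int_\Sigma\langle\cL(\rho\Phi),\rho\Phi\rangle\,dA
=\int_\Sigma\rho^2\bigl(|\nabla\Phi|^2-|\nabla\nu|^2\bigr)\,dA .
\]
By \eqref{eq:rho}, it follows that $m\int_\Sigma|\nabla\nu|^2\,dA\le8\pi M$. Together with \eqref{eq:energy}, this is item~(2).

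\step{3}{The curvature estimate.}
Let $T$ be the difference of the Levi-Civita connections of $g$ and $g_0$. It is a left invariant tensor that depends continuously on $g_e$, so it is bounded in terms of $m$ and $M$. We have
\[
\sigma(v,w)=\rho\,\langle Wv,w\rangle+g(T(v,w),N).
\]
Choose a $g_0$-orthonormal basis of eigenvectors of $W$, with eigenvalues $|\kappa_1|\ge|\kappa_2|$. Taking the trace for $g$ in this basis yields
\begin{equation}\label{eq:trace}
\bigl|\rho\,(g^{11}\kappa_1+g^{22}\kappa_2)-2H\bigr|\le C(m,M),\qquad g^{11},g^{22}\in[1/M,1/m].
\end{equation}
If $\kappa_1\kappa_2\ge0$, this gives the required bound on $|\kappa_1|$. If $\kappa_1\kappa_2<0$, then $K>0$ implies $\kappa_2^2\le|\kappa_1\kappa_2|<1$, and \eqref{eq:trace} again bounds $|\kappa_1|$.

\step{4}{Uniqueness.}
We follow G\'alvez and Mira \cite{GM}, whose argument extends those of \cite{Hopf,DM}. Parameterize $f$ on $\esf^2$ so that $G$ is the identity. For $y\in\esf^3$ and $v\in\esf^2$, exactly one left translate of $f$ passes through $y$ with $g_0$-normal $yv$, namely $yf(v)^{-1}f$, at the parameter $v$. We call it the \emph{model} of this oriented tangent plane. It depends smoothly on $(y,v)$.

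Let $h\colon\Sigma'\la X$ be an $H$-sphere. For $p\in\Sigma'$, let $Q_p$ be the second fundamental form of $h$ minus that of the model of $T_p\Sigma'$. Then $Q$ is a smooth symmetric tensor on $\Sigma'$. It is traceless, because the two mean curvatures agree.

Fix $p$. Take analytic coordinates $(x,z)\in\R^2\times\R$ centered at $h(p)$, with the coordinate frame $g$-orthonormal at the origin and $\partial_z=N(p)$ there. Near $p$, the surface $h$ and the model of $T_p\Sigma'$ are graphs of analytic functions $\varphi(x)$ and $\varphi_0(x)$ that vanish at $0$ together with their gradients. For small $(x,z,q)$, let $\Psi(x,z,q)$ be the Hessian at $x$ of the function whose graph is the model through $(x,z)$ with slope $q$ and upward normal. The map $\Psi$ is smooth. A translate of $f$ is the model of all its tangent planes, so
\[
D^2\varphi_0=\Psi(x,\varphi_0,D\varphi_0).
\]
The second fundamental form of the graph of $\varphi$ is $c\,D^2\varphi$, where $c=g(\partial_z,N)$, plus terms that depend only on $(x,\varphi,D\varphi)$. Therefore, with $w=\varphi-\varphi_0$,
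\begin{equation}\label{eq:Q}
Q=c\,\bigl(D^2\varphi-\Psi(x,\varphi,D\varphi)\bigr)=c\,D^2w+O(|w|+|Dw|),\qquad c(0)=1 .
\end{equation}

Suppose that $w\not\equiv0$, and let $P$ be the first non-zero homogeneous term of its Taylor series, of degree $k\ge2$. Then $Q=D^2P+O(|x|^{k-1})$ by \eqref{eq:Q}. Since $Q$ is traceless, $P$ is harmonic. So, with $\zeta=x_1+ix_2$,
\[
Q=\mathrm{Re}\,(\beta\,\zeta^{k-2}d\zeta^2)+O(|\zeta|^{k-1}),\qquad\beta\in\mathbb{C}\setminus\{0\}.
\]
Thus either $Q_p\ne0$, or $p$ is an isolated zero of $Q$ at which the line field given by the positive eigenvalue of $Q$ has index $-(k-2)/2<0$. By the Poincar\'e--Hopf theorem, this cannot hold at all points of a sphere.

Hence $w\equiv0$ for some $p$. Near this point $h=a\,(f\circ G_h)$, where $a\in\esf^3$ is constant and $G_h$ is the left Gauss map of $h$. By analyticity, this identity holds on all of $\Sigma'$. Since $h$ is an immersion, $G_h$ is a local diffeomorphism, and hence a diffeomorphism. This proves item~(4).
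\end{proof}

\section{Deformation of symmetric spheres.}

For $t\in[0,1]$, let $g_t=(1-t)g_0+t\,g$. These metrics are left invariant and $\G$-invariant. If we choose $m\le1\le M$, they all satisfy \eqref{eq:mM}, so Theorem~\ref{thm:index} applies to them with uniform constants.

\begin{definition}
A \emph{normalized sphere} at $(t,H)\in[0,1]\times\R$ is an index-one $H$-sphere $f\colon\esf^2\la(\esf^3,g_t)$ such that
\[
G=\mathrm{id}\qquad\text{and}\qquad f\circ\gamma=\gamma\circ f\quad\text{for all }\gamma\in\G .
\]
\end{definition}

The normal $n(v)=f(v)v$ of a normalized sphere is also equivariant, and hence so is $N$. For example, the round spheres
\begin{equation}\label{eq:round}
f(v)=\cos r-v\sin r,\qquad n(v)=\sin r+v\cos r,\qquad 0<r<\pi,
\end{equation}
have Jacobi operator $\Delta+2/\sin^2r$ and are normalized at $(0,\cot r)$.

\begin{proposition}\label{prop:family}
At each $(t,H)\in[0,1]\times\R$ there are exactly two normalized spheres $\pm f_{t,H}$. The signs can be chosen so that $f_{0,0}(v)=-v$ and $f_{t,H}$ is continuous in $(t,H)$ for the $C^\infty$ topology. The family $\{f_{1,H}\}_{H\in\R}$ is then analytic.
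\end{proposition}

\begin{proof}
Let $\mathcal{P}$ be the set of pairs $(t,H)$ at which a normalized sphere exists. It is non-empty by \eqref{eq:round}.

\step{1}{At each point of $\mathcal{P}$ there are exactly two normalized spheres.}
If $f$ is normalized, so is its left translate $-f$. By Theorem~\ref{thm:index}(4), any other normalized sphere is a reparameterization of some $af$, and the condition $G=\mathrm{id}$ forces it to be $af$ itself. Equivariance gives $\gamma(a)=a$ for all $\gamma\in\G$, so $a=\pm1$ by Lemma~\ref{lem:iso}.

\step{2}{$\mathcal{P}$ is open.}
Let $f$ be normalized at $(t_0,H_0)$. Denote by $C^{k,\alpha}_\G$ the $\G$-invariant functions in $C^{k,\alpha}(\esf^2)$, where $0<\alpha<1$. For small $\varphi\in C^{2,\alpha}_\G$, the normal graph $f_\varphi=\exp_f(\varphi N)$, formed with $g_{t_0}$, is an equivariant immersion. Its mean curvature for $g_t$ defines an analytic map $(t,\varphi)\mapsto\mathcal{H}(t,\varphi)\in C^{0,\alpha}_\G$. The derivative of this map in $\varphi$ at $(t_0,0)$ is $\frac12\cL$.

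The operator $\cL\colon C^{2,\alpha}_\G\to C^{0,\alpha}_\G$ is an isomorphism. Indeed, $u_\xi\circ\gamma=u_{\gamma^{-1}\xi}$, and $\G$ fixes no non-zero $\xi\in\R^3$. By Theorem~\ref{thm:index}(1), the only invariant element of $\ker\cL$ is therefore $0$. If $\psi$ is invariant, its orthogonal projection to $\ker\cL$ is invariant, hence zero. So $\cL\varphi=\psi$ has a unique solution orthogonal to $\ker\cL$, and it is invariant by uniqueness.

The analytic implicit function theorem now gives solutions $\varphi(t,H)$ of $\mathcal{H}(t,\varphi)=H$, analytic in $(t,H)$ near $(t_0,H_0)$, with $\varphi(t_0,H_0)=0$. By elliptic regularity they are smooth and vary continuously in $C^\infty$. The inequalities $\lambda_1<0<\lambda_5$ hold for $f$, so they persist nearby. As the nullity is always at least three, $\lambda_2=\lambda_3=\lambda_4=0$, and the new spheres have index one. Their left Gauss maps are diffeomorphisms that commute with $\G$. Reparameterizing by the inverses of these maps, we obtain a continuous family of normalized spheres through $f$.

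\step{3}{$\mathcal{P}$ is closed.}
Let $f_k$ be normalized at $(t_k,H_k)\to(t,H)$. By items (2) and (3) of Theorem~\ref{thm:index} and Fact~\ref{f:comp}, a subsequence of reparameterizations $f_k\circ\theta_k$ converges smoothly to an $H$-sphere $f$ for $g_t$. The limit has $\lambda_2=0$, so it has index one and its left Gauss map $G$ is a diffeomorphism. The left Gauss map of $f_k\circ\theta_k$ is $\theta_k$, so $\theta_k\to G$ and $f_k\to f\circ G^{-1}$. Hence $f\circ G^{-1}$ is equivariant, and it is normalized at $(t,H)$.

\medskip
We conclude that $\mathcal{P}=[0,1]\times\R$. By Steps 1 and 2, the triples $(t,H,f)$ with $f$ normalized at $(t,H)$ form a two-sheeted covering of this simply connected set. The sheet through the equator $f_{0,0}(v)=-v$ is the required family. Locally it is the family built in Step~2, which gives the analyticity.
\end{proof}

\begin{corollary}\label{cor:minimal}
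The minimal sphere $f_{1,0}$ is embedded and bounds a ball on each side.
\end{corollary}

\begin{proof}
Write $h_t=f_{t,0}$. Reversing the normal preserves minimality, so $v\mapsto h_t(-v)$, with normal $h_t(-v)v$, is also normalized at $(t,0)$. It thus equals $\pm h_t$. The sign is continuous in $t$ and is negative for $t=0$, so
\[
h_t(-v)=-h_t(v).
\]
Suppose that $h_t(v)=h_t(v')$ with $v\ne v'$. By the last identity $v'\ne-v$, so the normals $h_t(v)v$ and $h_t(v)v'$ are linearly independent. Thus every self-intersection of $h_t$ is transverse, and it persists when $t$ is perturbed. Consequently, the set of $t$ for which $h_t$ is an embedding is closed as well as open, and it contains $0$. So $h_1$ is isotopic to an equator through embeddings, and the isotopy extension theorem finishes the proof.
\end{proof}

\section{The proof of Theorem~\ref{main}.}

A \emph{filling} of an oriented sphere $f\colon\esf^2\la X$ is an immersion $F\colon B\to X$ of a closed three-ball such that $F|_{\partial B}=f$ and $N$ points inward. We give $B$ the metric $F^*g$. The next lemma is a version of \cite[Lemma~4.3]{MMPR}, which is deduced there from the regular neighborhood theorem of Meeks and Tinaglia \cite{MT}. For a compact family, the usual first contact argument is enough (compare the cut locus arguments in \cite{HKS}).

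\begin{lemma}\label{lem:fill}
Let $f_\tau\colon\esf^2\la X$, $\tau\in[a,b]$, be a $C^\infty$-continuous family of oriented immersions with positive mean curvature. If $f_a$ has a filling, so does $f_b$.
\end{lemma}

\begin{proof}
Let $E_\tau(p,s)=\exp_{f_\tau(p)}(sN_\tau(p))$. By compactness there is $\delta>0$ such that, for all $\tau$, the map $E_\tau$ is an immersion on $\esf^2\times[-\delta,\delta]$ whose slices $\{s=\text{const}\}$ have positive mean curvature for the normal $\partial_s$.

We claim that in any filling $(B,F)$ of any $f_\tau$, the inward normal geodesics from $\partial B$ define an embedding $\wt E\colon\esf^2\times[0,\delta)\to B$. Where it is defined, $F\circ\wt E=E_\tau$, so $\wt E$ is an immersion. Let $r\in(0,\delta]$ be the largest number such that $\wt E$ is defined and injective on $\esf^2\times[0,r)$. The image $U$ of this set is an open neighborhood of $\partial B$, on which $s$ is a continuous function with values less than $r$.

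Suppose that $r<\delta$. Since $B$ is compact, the geodesics extend to $s=r$. Their endpoints are not in $U$, because $s$ tends to $r$ along them. So the endpoints are interior points of $B$, and $\wt E$ extends slightly beyond $s=r$. An immersion that is injective on a compact set is injective near it. By the maximality of $r$, there are thus $p\ne q$ with $\wt E(p,r)=\wt E(q,r)=:y$.

Take small disjoint disks $D_p,D_q$ about $p,q$. The open sets $\wt E(D_p\times(0,r))$ and $\wt E(D_q\times(0,r))$ are disjoint, and near $y$ each is bounded by a smooth piece of the slice $s=r$ through $y$. In suitable coordinates about $y$, they are therefore $\{z<\varphi_1(x)\}$ and $\{z>\varphi_2(x)\}$, where $\varphi_1\le\varphi_2$ with equality at $y$. For the upward normal, the first graph has positive mean curvature and the second has negative mean curvature. This contradicts $D^2\varphi_1\le D^2\varphi_2$ at the contact point, and proves the claim.

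By uniform continuity there is $\eta>0$ with the following property. If $|\tau'-\tau|<\eta$, then $f_{\tau'}$ is a reparameterization of a graph $p\mapsto E_\tau(p,\varphi(p))$ with $|\varphi|<\delta/2$, oriented toward increasing $s$. Given a filling of $f_\tau$, attach $\esf^2\times[-\delta,0]$ to $B$ and extend $F$ by $E_\tau$. By the claim, the enlarged ball contains the collar $\esf^2\times[-\delta,\delta)$. Removing $\{s<\varphi(p)\}$ from this collar leaves a filling of $f_{\tau'}$. We reach $f_b$ in finitely many such steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S(H)$ be the oriented sphere $f_{1,H}$ of Proposition~\ref{prop:family}. It is an index-one $H$-sphere in $X$. Items (1), (2) and (5) follow from this and from items (1) and (4) of Theorem~\ref{thm:index}.

More precisely, every $H$-sphere equals $a\,S(H)$ for some $a\in\esf^3$. The point $a$ is unique, since $af_{1,H}$ is the only parameterization of this sphere with $G=\mathrm{id}$. We define the \emph{center of symmetry} of $a\,S(H)$ to be $a$.

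Every isometry fixing $e$ preserves $S(H)$, together with its normal. If $X$ does not have constant curvature, this follows from equivariance and Lemma~\ref{lem:iso}. Otherwise $\G=\mathrm{SO}(3)$, so $S(H)$ is a distance sphere about $e$ and the conclusion is clear. Conjugating by $l_a$, we see that every isometry fixing $a$ preserves $a\,S(H)$. This proves item~(3). By definition, $\cM_X=\{S(H)\mid H\in\R\}$, and this family is analytic by Proposition~\ref{prop:family}.

It remains to prove item~(4). For $H=0$ it follows from Corollary~\ref{cor:minimal}. If $H>0$, choose $\ve\in(0,H)$ so small that $S(\ve)$ is still embedded and bounds a ball on each side. Lemma~\ref{lem:fill}, applied to $\{S(\tau)\}_{\tau\in[\ve,H]}$, gives a filling of $S(H)$, and its boundary is mean convex. If $H<0$, reversing the normal turns $S(H)$ into a left translate of $S(-H)$, and the previous case applies.
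\end{proof}

\begin{remark}
The center does not depend on the choices made above, and it is the one defined in \cite{MMPR}. To see this, suppose that the isotropy group of a point $b$ preserves the oriented sphere $a\,S(H)$. Then $b^{-1}af_{1,H}$ is normalized, so $b=\pm a$. Hence there are exactly two continuous ways to assign a center to all the spheres. Ours, like that of \cite{MMPR}, is the one for which $S(H)$ shrinks to its center as $H\to+\infty$.

Indeed, for large $H$, \eqref{eq:trace} and Theorem~\ref{thm:index}(3) show that $|W|$ is comparable to $H$ on $f_{t,H}$, uniformly in $t$. The area is then $O(H^{-2})$ by Theorem~\ref{thm:index}(2). By the curvature bound, intrinsic disks of radius $1/H$ have area at least a constant times $H^{-2}$, so the diameter is $O(H^{-1})$. A $\G$-invariant set of small diameter lies near $e$ or near $-e$. By continuity, the alternative does not depend on $t$, and for $t=0$ the spheres \eqref{eq:round} shrink to $e$.
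\end{remark}

\begin{thebibliography}{99}

\bibitem{AR1} U. Abresch and H. Rosenberg, \emph{A Hopf differential for constant mean curvature surfaces in $\esf^2\times\R$ and $\mathbb{H}^2\times\R$}, Acta Math. 193 (2004), 141--174.

\bibitem{AR2} U. Abresch and H. Rosenberg, \emph{Generalized Hopf differentials}, Mat. Contemp. 28 (2005), 1--28.

\bibitem{AM} L. Ambrozio and R. Montezuma, \emph{On the min-max width of unit volume three-spheres}, arXiv:1809.03638.

\bibitem{Bre} P. Breuning, \emph{Immersions with bounded second fundamental form}, J. Geom. Anal. 25 (2015), 1344--1386; arXiv:1201.4562.

\bibitem{Cheng} S.-Y. Cheng, \emph{Eigenfunctions and nodal sets}, Comment. Math. Helv. 51 (1976), 43--55.

\bibitem{DM} B. Daniel and P. Mira, \emph{Existence and uniqueness of constant mean curvature spheres in $\mathrm{Sol}_3$}, J. Reine Angew. Math. 685 (2013), 1--32.

\bibitem{GLZ} J. A. G\'alvez, Y. Lian and K. Zhang, \emph{The Minkowski problem in the three-sphere}, arXiv:2612.16597.

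\bibitem{GM} J. A. G\'alvez and P. Mira, \emph{Uniqueness of immersed spheres in three-manifolds}, J. Differential Geom. 116 (2020), 459--480.

\bibitem{HKS} L. Hauswirth, M. Kilian and M. U. Schmidt, \emph{On mean-convex Alexandrov embedded surfaces in the 3-sphere}, arXiv:1407.2150.

\bibitem{Her} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B 270 (1970), A1645--A1648.

\bibitem{Hopf} H. Hopf, \emph{Differential Geometry in the Large}, Lecture Notes in Math. 1000, Springer, 1983.

\bibitem{Lan} J. Langer, \emph{A compactness theorem for surfaces with $L_p$-bounded second fundamental form}, Math. Ann. 270 (1985), 223--234.

\bibitem{MMPR} W. H. Meeks III, P. Mira, J. P\'erez and A. Ros, \emph{Constant mean curvature spheres in homogeneous three-spheres}, J. Differential Geom. 120 (2022), 307--343; arXiv:1308.2612.

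\bibitem{MMPR2} W. H. Meeks III, P. Mira, J. P\'erez and A. Ros, \emph{Constant mean curvature spheres in homogeneous three-manifolds}, Invent. Math. 224 (2021), 147--244.

\bibitem{MP} W. H. Meeks III and J. P\'erez, \emph{Constant mean curvature surfaces in metric Lie groups}, in Geometric Analysis: Partial Differential Equations and Surfaces, Contemp. Math. 570, Amer. Math. Soc., 2012, 25--110.

\bibitem{MT} W. H. Meeks III and G. Tinaglia, \emph{Existence of regular neighborhoods for $H$-surfaces}, Illinois J. Math. 55 (2011), 835--844.

\bibitem{Mor} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations, I}, Amer. J. Math. 80 (1958), 198--218.

\end{thebibliography}
\end{document}
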